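\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\langle 2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[The 2-adic duality theorem]{The 2-adic duality theorem via fractional and integral parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

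\begin{abstract}
We give a short proof of the 2-adic duality theorem of Larsen and Li. First, by splitting a number into its fractional and integral parts, we show that the crossed products of $C_0(\R)$ and $C_0(\Q_2)$ by the dyadic $ax+b$-group are both the tensor product of the compact operators with one and the same algebra on $\ell^2(\Z)$. This gives an explicit isomorphism between them. We then identify the imprimitivity bimodule of Larsen and Li and recover their correspondence between the canonical representations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite[\S 6]{Cun}, Cuntz discovered that the $ax+b$-group over $\Q$ has the same crossed product whether it acts on the real line or on the finite adeles. His argument compares two inductive limit descriptions of a stabilized Bunce--Deddens algebra. Cuntz and Li turned this into a duality theorem for global fields in \cite{CuLi}.

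Larsen and Li treated the single prime $2$. Their 2-adic duality theorem \cite[Theorem~7.5]{LarLi} states that
\[
 A=C_0(\R)\rtimes(\Z[\tfrac12]\rtimes\two)
 \quad\text{and}\quad
 B=C_0(\Q_2)\rtimes(\Z[\tfrac12]\rtimes\two)
\]
are Morita equivalent. The proof passes through a crossed product of the 2-adic solenoid by $\R\rtimes\two$ and an equivalence of groupoids. From it they extract a bimodule between $A$ and the 2-adic ring $C^*$-algebra $\cQ_2$, and they show that this bimodule matches the canonical representations \cite[Theorem~9.1]{LarLi}. They also deduce $A\cong B$ from pure infiniteness and Zhang's dichotomy, and point out that this produces no concrete isomorphism \cite[Remark~7.6]{LarLi}.

Sundar extended the duality to integer dilation matrices in \cite{Sun}. The most economical earlier proof known to us is that of Kaliszewski, Omland and Quigg \cite[Theorem~4.1]{KOQ}, which covers the $a$-adic numbers. It avoids groupoids, but it still needs the description of the dual group as a solenoid, the ``subgroup of dual group'' theorem, Green's symmetric imprimitivity theorem, and the equivariance of the resulting Morita equivalence.

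Our purpose is to prove the theorem without any of these. We represent $A$ on $L^2(\R)$, after a Fourier transform, and $B$ on $\ell^2(\Z[\frac12])$. Writing $x=t+n$ with $0\le t<1$ and $n\in\Z$ splits a tensor factor $\ell^2(\Z)$ off both spaces. Doubling $x$ replaces $n$ by $2n$ or $2n+1$, according to the first binary digit of $t$. From this we read off that both algebras consist of the compact operators in the variable $t$, tensored with the algebra generated by $n\mapsto n+1$ and $n\mapsto 2n$. Besides the Fourier transform on $\R$, we use only the standard simplicity criterion for crossed products, and only to know that the two representations are faithful.

The proof is complete at the end of Section~\ref{duality}, and it supplies the concrete isomorphism missing from \cite{LarLi}. Sections~\ref{stab} and~\ref{bimod} recover the statements about $\cQ_2$, the bimodule and the representations. We take definitions from \cite{LarLi}, but none of its results. Its criterion for extending representations of $\mathcal O_2$ is a separate matter which we do not discuss.

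Some of the ingredients are old. The description of $C_0(\R)\rtimes\Z$ which underlies Proposition~\ref{real} is a special case of a theorem of Green \cite{Gre}, and $C_0(\R)\rtimes\Z\cong\cK\otimes C(\mathbb T)$ is also the starting point of Cuntz's argument. The operators $v_i^*$ of Lemma~\ref{dilation} are the Cuntz isometries familiar from the Haar wavelet (compare \cite{BraJor}), and formula \eqref{D} is a relative of the isomorphism $\cQ_2\cong M_2(\cQ_2)$ in \cite[Lemma~6.1]{LarLi}. What we have not found elsewhere is the use of this formula to compute both crossed products outright.

\section{Preliminaries and notation}

Let $\Gamma=\Z[\frac12]$ and $\two=\{2^j:j\in\Z\}$. The group $G=\Gamma\rtimes\two$ acts on $\R$ and on $\Q_2$ by $(b,a)x=ax+b$. It is generated by $(1,1)$ and $(0,2)$, since $(0,2)^{-j}(l,1)(0,2)^j=(2^{-j}l,1)$. Thus $A=C_0(\R)\rtimes G$ and $B=C_0(\Q_2)\rtimes G$. These are full crossed products, and we write $w_g$ for their canonical unitary multipliers.

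We use the following result of Archbold and Spielberg \cite[Corollary to Theorem~2]{ArSp}. \emph{Suppose that a discrete amenable group acts minimally on a locally compact Hausdorff space, and that the fixed point set of each nontrivial element has empty interior. Then the crossed product is simple.} The group $G$ is solvable, $\Gamma$ is dense in $\R$ and in $\Q_2$, and a nontrivial affine map has at most one fixed point. So $A$ and $B$ are simple.

Throughout, $\Lambda$ is either $\R$ with Lebesgue measure or $\Gamma$ with counting measure. For $(b,a)\in G$ define unitaries on $L^2(\Lambda)$ by
\[
 (T_b\xi)(x)=\xi(x-b),\qquad (D_a\xi)(x)=\kappa_a\,\xi(x/a),
\]
where $\kappa_a=a^{-1/2}$ if $\Lambda=\R$ and $\kappa_a=1$ if $\Lambda=\Gamma$. Put $D=D_2$, and let $M_f$ denote multiplication by $f$. The formula
\[
 fw_{(b,a)}\mapsto M_fT_bD_a
\]
defines the canonical representation $\pi$ of $A$ on $L^2(\R)$. If we restrict $f$ from $\Q_2$ to $\Gamma$, it also defines a representation $\sigma$ of $B$ on $\ell^2(\Gamma)$. By simplicity, both are faithful.

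Let $\e(t)=\exp(2\pi it)$, and let $F$ be the Fourier transform on $L^2(\R)$, $(F\xi)(x)=\int\e(-xy)\xi(y)\,dy$. Put $\hat\pi=F\pi(\cdot)F^*$. The functions $\check h(x)=\int\e(xy)h(y)\,dy$ with $h\in C_c(\R)$ are dense in $C_0(\R)$, and
\begin{equation}\label{pihat}
 \hat\pi(\check h)=C_h,\qquad \hat\pi(w_{(b,a)})=E_bD_a^{-1},
\end{equation}
where $C_h$ is convolution by $h$ and $E_b$ is multiplication by $\e(-bx)$.

Finally, let $(\eps_n)$ be the standard basis of $\ell^2(\Z)$, and set
\[
 U\eps_n=\eps_{n+1},\qquad S\eps_n=\eps_{2n},\qquad Q=C^*(U,S).
\]
Inner products are linear in the second variable, and $\theta_{\eta,\zeta}$ is the rank one operator $\xi\mapsto\langle\zeta,\xi\rangle\eta$.

\section{Fractional and integral parts}\label{parts}

In this section we treat both choices of $\Lambda$ at once. Let $J=\Lambda\cap[0,1)$, and let $\cK_\Lambda$ be the algebra of compact operators on $L^2(J)$. We identify
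\[
 L^2(\Lambda)=L^2(J)\otimes\ell^2(\Z)
\]
by letting $\eta\otimes\eps_n$ be the function which equals $\eta(t)$ at $t+n$ for $t\in J$, and vanishes outside $J+n$. Then $T_n=1\otimes U^n$ for $n\in\Z$.

\begin{lemma}\label{dilation}
For $i=0,1$ define $v_i$ on $L^2(J)$ by $(v_i\eta)(t)=\kappa_2\,\eta(\frac{t+i}2)$. Then $v_iv_j^*=\delta_{ij}1$, $v_0^*v_0+v_1^*v_1=1$, and
\begin{equation}\label{D}
 D=v_0\otimes S+v_1\otimes US.
\end{equation}
\end{lemma}

\begin{proof}
The operator $v_i$ maps $L^2(J\cap[\frac i2,\frac{i+1}2))$ unitarily onto $L^2(J)$ and annihilates the functions on the other half of $J$. This gives the relations. The function $D(\eta\otimes\eps_n)$ vanishes outside $[2n,2n+2)$, and its value at $t+2n+i$ is $(v_i\eta)(t)$. This gives \eqref{D}.
\end{proof}

Let $\cM$ be the algebraic tensor product $\cL(L^2(J))\odot Q$. It is a $*$-algebra which contains $T_1$ and $D$, and $\cK_\Lambda\otimes Q$ is invariant under left and right multiplication by $\cM$.

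\begin{lemma}\label{recognition}
Let $\cC$ be a $C^*$-algebra with $\cK_\Lambda\otimes C^*(U)\subseteq\cC\subseteq\cK_\Lambda\otimes Q$ and $D\cC\subseteq\cC$. Then $\cC=\cK_\Lambda\otimes Q$.
\end{lemma}

\begin{proof}
Every compact operator is a product of two compact operators, so $\{q\in Q:\cK_\Lambda\otimes q\subseteq\cC\}$ is a $C^*$-subalgebra of $Q$. It contains $U$ by assumption. It contains $S$ because $k\otimes S=D(v_0^*k\otimes1)$ for $k\in\cK_\Lambda$.
\end{proof}

\section{The 2-adic duality theorem}\label{duality}

We now apply Lemma~\ref{recognition} to each of the two crossed products.

\begin{proposition}\label{adic}
We have $\sigma(B)=\cK_\Gamma\otimes Q$.
\end{proposition}

\begin{proof}
Let $(\delta_t)$ be the standard basis of $\ell^2(J)$, and put $P=\sigma(\one_{\Z_2})$. Since $\Gamma\cap\Z_2=\Z$, we have $P=\theta_{\delta_0,\delta_0}\otimes1$. The characteristic functions of the balls $g\Z_2$, $g\in G$, span a dense subspace of $C_0(\Q_2)$. So $\sigma(B)$ is the closed span of the operators $\sigma(w_g)P\sigma(w_{g'})$, and in particular $D\sigma(B)\subseteq\sigma(B)$.

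The group $\sigma(w_G)$ is generated by $T_1$ and $D$, so it lies in $\cM$. Hence $\sigma(B)\subseteq\cK_\Gamma\otimes Q$. On the other hand, $\sigma(B)$ contains
\[
 T_{t+n}PT_{-t'}=\theta_{\delta_t,\delta_{t'}}\otimes U^n\qquad(t,t'\in J,\ n\in\Z),
\]
and therefore it contains $\cK_\Gamma\otimes C^*(U)$. Now apply Lemma~\ref{recognition}.
\end{proof}

\begin{proposition}\label{real}
We have $\hat\pi(A)=\cK_\R\otimes Q$.
\end{proposition}

\begin{proof}
By \eqref{pihat}, $\hat\pi(A)$ is the closed span of the operators $C_h\hat\pi(w_g)$ with $h\in C_c(\R)$ and $g\in G$. The group $\hat\pi(w_G)$ is generated by $E_1=M_{\e(-t)}\otimes1$ and $D$. So it lies in $\cM$, and $D\hat\pi(A)\subseteq\hat\pi(A)$. Moreover,
\begin{equation}\label{conv}
 C_h=\sum_{n\in\Z}k_n\otimes U^n,\qquad (k_n\eta)(t)=\int_0^1h(t-s+n)\eta(s)\,ds.
\end{equation}
The sum is finite and each $k_n$ is Hilbert--Schmidt. Hence $\hat\pi(A)\subseteq\cK_\R\otimes Q$.

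Now fix $n\in\Z$ and $\eta,\zeta\in C_c(0,1)$, each supported in an interval of length less than $\frac12$. The compact set $\Delta=\supp\eta-\supp\zeta$ has diameter less than $1$, so its integer translates are disjoint. Choose $h\in C_c(\R)$ equal to $1$ on $\Delta+n$ and to $0$ on $\Delta+m$ for all integers $m\ne n$. Then \eqref{conv} gives
\[
 (M_\eta\otimes1)\,C_h\,(M_{\bar\zeta}\otimes1)=\theta_{\eta,\zeta}\otimes U^n.
\]
The outer factors are continuous functions of the multiplier $E_1$, so this operator belongs to $\hat\pi(A)$. By a partition of unity, such functions $\eta$ span $C_c(0,1)$, which is dense in $L^2(J)$. Thus $\hat\pi(A)$ contains $\cK_\R\otimes C^*(U)$, and Lemma~\ref{recognition} applies.
\end{proof}

The spaces $L^2[0,1)$ and $\ell^2(\Gamma\cap[0,1))$ are both separable and infinite dimensional. We arrive at our main result.

\begin{theorem}[The 2-adic duality theorem]\label{main}
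Let $W:L^2[0,1)\to\ell^2(\Gamma\cap[0,1))$ be any unitary, and put $\Omega=(W\otimes1)F$. Then $\alpha\mapsto\sigma^{-1}(\Omega\pi(\alpha)\Omega^*)$ is an isomorphism
\[
 C_0(\R)\rtimes(\Z[\tfrac12]\rtimes\two)\ \cong\ C_0(\Q_2)\rtimes(\Z[\tfrac12]\rtimes\two).
\]
In particular, these crossed products are Morita equivalent.
\end{theorem}

\begin{proof}
The representations $\pi$ and $\sigma$ are faithful, and by Propositions~\ref{real} and~\ref{adic},
\[
 \Omega\pi(A)\Omega^*=W\cK_\R W^*\otimes Q=\cK_\Gamma\otimes Q=\sigma(B).\qedhere
\]
\end{proof}

\begin{remark}
There is a natural choice of $W$. Each dyadic rational in $(0,1)$ is the midpoint of exactly one dyadic interval $I\subseteq[0,1)$. Send the Haar function of $I$ to the basis vector at the midpoint of $I$, and send the constant function $1$ to $\delta_0$. Then $\Omega\xi$ is the list of Haar coefficients of $F\xi$ on the intervals $[n,n+1)$.
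\end{remark}

\section{The stabilization of $\cQ_2$}\label{stab}

The 2-adic ring $C^*$-algebra $\cQ_2$ is universal for a unitary $u$ and an isometry $s_2$ with
\[
 s_2u=u^2s_2,\qquad s_2s_2^*+us_2s_2^*u^*=1.
\]
Its canonical representation $\lambda_2$ sends $u$ to $U$ and $s_2$ to $S$, so its range is $Q$. Hirshberg proved that $\cQ_2$ is simple \cite[Theorem~3.9]{Hir}. We only need the following consequence. For completeness we derive it from Section~\ref{duality}, by a dilation in the spirit of \cite{Laca}.

\begin{lemma}\label{faithful}
The representation $\lambda_2$ is faithful.
\end{lemma}

\begin{proof}
Take $\Lambda=\Gamma$ and $p=\theta_{\delta_0,\delta_0}$, and represent $\cQ_2$ faithfully and unitally on a Hilbert space $H$. On $\ell^2(J)\otimes H$ put
\[
 \tilde T=1\otimes u,\qquad \tilde D=v_0\otimes s_2+v_1\otimes us_2,\qquad \tilde P=p\otimes1.
\]
By Lemma~\ref{dilation} and the relations of $\cQ_2$, the operator $\tilde D$ is unitary and $\tilde D\tilde T\tilde D^*=\tilde T^2$. This is the defining relation of the Baumslag--Solitar group $G$. So there is a unitary representation $\tilde w$ of $G$ with $\tilde w_{(1,1)}=\tilde T$ and $\tilde w_{(0,2)}=\tilde D$.

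The stabilizer of $\Z_2$ in $G$ is generated by $(1,1)$, and $\tilde T$ commutes with $\tilde P$. We may therefore assign the projection $\tilde w_g\tilde P\tilde w_g^*$ to the ball $g\Z_2$. Since $\tilde D\tilde P=p\otimes s_2$, we have
\[
 \tilde P=\tilde D\tilde P\tilde D^*+\tilde T\tilde D\tilde P\tilde D^*\tilde T^*.
\]
Thus the projection of each ball is the sum of the projections of its two halves, which are then orthogonal. Any finitely many balls lie in a common ball, so the assignment extends to a representation of $C_0(\Q_2)$. It is covariant for $\tilde w$, and we obtain a representation $\tilde\sigma$ of $B$.

The elements $w_{(1,1)}\one_{\Z_2}$ and $w_{(0,2)}\one_{\Z_2}$ are sent by $\sigma$ to $p\otimes U$ and $p\otimes S$, and by $\tilde\sigma$ to $p\otimes u$ and $p\otimes s_2$. Hence the restriction of $\tilde\sigma\circ\sigma^{-1}$ to $p\otimes Q$ provides an inverse for $\lambda_2$.
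\end{proof}

\begin{corollary}
We have $A\cong\cK_\R\otimes\cQ_2$ and $B\cong\cK_\Gamma\otimes\cQ_2$. Under these isomorphisms, both $\hat\pi$ and $\sigma$ become $\mathrm{id}\otimes\lambda_2$.
\end{corollary}

\section{The bimodule and the induced representation}\label{bimod}

From now on $\Lambda=\R$. For $\eta\in L^2(J)$ and $q\in Q$, let $\eta\otimes q:\ell^2(\Z)\to L^2(\R)$ be the operator $\eps\mapsto\eta\otimes q\eps$. Let $Y$ be the closed span of these operators. Then $\cM Y\subseteq Y$ and $YQ\subseteq Y$. The closed spans of $Y^*Y$ and $YY^*$ are $Q=\lambda_2(\cQ_2)$ and $\cK_\R\otimes Q=\hat\pi(A)$. So $Y$ is an $A$--$\cQ_2$ imprimitivity bimodule, with all operations given by composition of operators.

\begin{proposition}\label{ind}
The representation $Y\text{--}\Ind(\lambda_2)$ is unitarily equivalent to $\pi$.
\end{proposition}

\begin{proof}
The map $y\otimes\eps\mapsto y\eps$ from $Y\otimes_{\lambda_2}\ell^2(\Z)$ to $L^2(\R)$ preserves inner products and has dense range. It intertwines the left action of $A$ with $\hat\pi=F\pi(\cdot)F^*$.
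\end{proof}

Theorem~9.1 of \cite{LarLi} concerns one particular bimodule $X$, so it remains to check that $X$ is $Y$. We recall the definition from \cite[\S 8]{LarLi}. The module $X$ is the completion of $X_0=C_c(\Z_2\times\R\times\two)$, with actions
\begin{gather*}
 (\check hw_{(d,c)}\cdot\varphi)(z,t,a)=c^{1/2}\e(tad-[zad])\int\e(sd)h(s)\,\varphi(z,t+\tfrac sa,ac)\,ds,\\
 (\varphi\cdot u)(z,t,a)=\varphi(z+1,t+1,a),\qquad
 (\varphi\cdot s_2)(z,t,a)=\varphi(2z,2t,\tfrac a2).
\end{gather*}
Here $h\in C_c(\R)$, and $[\,\cdot\,]$ is the class in $\Q_2/\Z_2=\Gamma/\Z$. The $\cQ_2$-valued inner product is defined there as the function
\[
 (z,d,c)\mapsto\sum_{a\in\two}\int\overline{\varphi(z,t,a)}\,\psi\bigl((z-d)c,(t-d)c,\tfrac ac\bigr)\,a\,dt
\]
on a groupoid whose arrow $(z,d,c)$ goes from $(z-d)c\in\Z_2$ to $z\in\Z_2$. In that picture $\lambda_2$ is the representation on the orbit $\Z$, and its $(n,m)$ matrix entry is the sum over the arrows $(n,n-m/c,c)$ from $m$ to $n$. So the inner product is determined by
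\begin{equation}\label{ip}
 \bigl\langle\eps_n,\lambda_2(\langle\varphi,\psi\rangle)\eps_m\bigr\rangle
 =\sum_{a,c\in\two}\int\overline{\varphi(n,t,a)}\,\psi\bigl(m,m+(t-n)c,\tfrac ac\bigr)\,a\,dt.
\end{equation}

\begin{proposition}\label{XY}
For $\varphi\in X_0$ put
\[
 (V_\varphi\eps_n)(x)=\sum_{a\in\two}\varphi(n,n-\tfrac xa,a).
\]
Then $\varphi\mapsto V_\varphi$ extends to an isomorphism of $X$ onto $Y$.
\end{proposition}

\begin{proof}
We first show that $V_\varphi\in Y$. By linearity we may assume that $\varphi$ is supported in $\Z_2\times[-N,N]\times\{a\}$ with $N\in\N$. Then $V_\varphi\eps_n$ is supported in $a[n-N,n+N]$, and almost every point lies in $2N$ of these intervals. The Cauchy--Schwarz inequality gives $\|V_\varphi\|\le2Na^{1/2}\|\varphi\|_\infty$. By uniform approximation it is therefore enough to treat the case
\[
 \varphi(z,t,a)=\one_{l+2^k\Z_2}(z)\,\xi(-t),\qquad l\in\Z,\ k\ge0,\ \xi\in C_c(\R).
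\]
Write $\xi$ as a finite sum $\sum_j\xi_j\otimes\eps_j$. Then $V_\varphi\eps_n=\one_{l+2^k\Z}(n)\,a^{1/2}D_aT_n\xi$, so
\begin{equation}\label{V}
 V_\varphi=a^{1/2}D_a\Bigl(\sum_j\xi_j\otimes U^j\Bigr)U^lS^kS^{*k}U^{-l}\in Y.
\end{equation}

Next we compare the operations. The substitution $t=n-x/a$ turns the right side of \eqref{ip} into $\langle V_\varphi\eps_n,V_\psi\eps_m\rangle$. Hence $\lambda_2(\langle\varphi,\psi\rangle)=V_\varphi^*V_\psi$. Directly from the definitions, $V_{\varphi\cdot u}=V_\varphi U$ and $V_{\varphi\cdot s_2}=V_\varphi S$. For $\alpha=\check hw_{(d,c)}$ we find
\[
 (V_{\alpha\cdot\varphi}\eps_n)(x)=\int h(s)\,\e(-(x-s)d)\,c^{1/2}(V_\varphi\eps_n)(c(x-s))\,ds,
\]
that is, $V_{\alpha\cdot\varphi}=C_hE_dD_c^{-1}V_\varphi=\hat\pi(\alpha)V_\varphi$.

Thus $V$ extends to an isometric bimodule map $X\to Y$, whose closed range is invariant under $\hat\pi(A)=\cK_\R\otimes Q$. By \eqref{V} with $a=1$ and $k=0$, the range contains $\xi\otimes1$ for every $\xi\in C_c(0,1)$. Hence it is all of $Y$. Finally, the left inner products agree as well, because they are determined by ${}_A\langle y,y'\rangle\cdot y''=y\cdot\langle y',y''\rangle$.
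\end{proof}

Propositions~\ref{ind} and~\ref{XY} together give \cite[Theorem~9.1]{LarLi}.

\begin{theorem}
The $A$--$\cQ_2$ imprimitivity bimodule $X$ induces $\lambda_2$ to a representation which is unitarily equivalent to $\pi$.
\end{theorem}

We end with a comment on the role of the number $2$. For an integer $m\ge2$, let $S_m\eps_n=\eps_{mn}$ and $(v_{m,i}\eta)(t)=\kappa_m\eta(\frac{t+i}m)$. Then \eqref{D} takes the form $D_m=\sum_{i=0}^{m-1}v_{m,i}\otimes U^iS_m$. Replace $\Gamma$, $\two$, $\Q_2$, $\Z_2$ by $\Q$, $\Q_{>0}$, $\mathbb A_f$, $\widehat\Z$, let $Q$ be generated by $U$ and all the $S_m$, and use all the $D_m$ in place of $D$. The proofs in Sections~\ref{parts} and~\ref{duality} then need no further change, and they give a spatial form of Cuntz's isomorphism $C_0(\R)\rtimes(\Q\rtimes\Q_{>0})\cong C_0(\mathbb A_f)\rtimes(\Q\rtimes\Q_{>0})$.

\end{document}
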